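# Stalled Normal–Superconducting Interfaces in a Current-Carrying Wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the time-dependent Ginzburg–Landau equations for a thin wire with an imposed current. In 1974, Likharev found numerically that the normal and superconducting phases coexist at a special current, the stall current, where they are separated by a stationary interface. We prove that such an interface exists for every relaxation parameter $u\ge1$, including the values $5.79$ and $12$ given by microscopic theory. For large $u$ we prove that the interface is unique and that the stall current is $\mathcal J u^{-1/4}+O(u^{-3/4})$. This confirms a formal prediction of Dolgert, Blum, Dorsey and Fowler and rules out the exponent $-1/3$ conjectured by Likharev. We also show that Almog's upper bound for the current through a normal contact has the optimal order. The proofs combine a winding number for the logarithmic derivative of the order parameter with an integral inequality that compares two spatial decay rates.

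## 1 Introduction and main results

The standard model for a thin superconducting wire with total current $J$ is
$$
u(\psi_t+i\mu\psi)=\psi_{xx}+\psi-|\psi|^2\psi,\qquad J=\operatorname{Im}(\bar\psi\psi_x)-\mu_x ;
\tag{1.1}
$$
see [4, 7]. Here $\psi$ is the complex order parameter, $\mu$ is the electric potential, and $u>0$ is a ratio of relaxation times. The mathematical literature often uses the conductivity $\sigma=1/u$ instead.

The wire can carry the current in the *normal state* $\psi=0$, $\mu=-Jx$, or in a *superconducting state*
$$
\psi=\sqrt{1-k^2}\,e^{ikx},\qquad \mu=0,\qquad J=k(1-k^2).
$$
The latter exists up to the depairing current $J_c=2/(3\sqrt3)$. We always take the stable branch $0\le k\le k_c=1/\sqrt3$, so that $k$ and $J$ determine each other.

**The stall current.** Both phases are linearly stable for $0<J<J_c$. In simulations, the superconducting phase invades the normal phase at small currents and retreats at large ones. The threshold is called the stall current. Since the normal state dissipates energy, the threshold cannot be found by comparing free energies. It is characterized by the existence of a stationary interface.

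Likharev [10] computed the stall current $0.335$ for $u=5.79$, and Kramer and Baratoff [8] computed $0.291$ for $u=12$. Likharev conjectured that it behaves like $u^{-1/3}$ for large $u$. Dolgert, Blum, Dorsey and Fowler [4] obtained $0.584491\,u^{-1/4}$ from matched asymptotics and numerical computation.

**Previous rigorous work.** There are theorems on the stability of the normal state [1], on bifurcation from it in finite wires [11], and on nearly superconducting states [3]. The closest work is that of Almog [2], who studied a semi-infinite wire with the contact condition $\psi(0)=0$. He constructed solutions for large $\sigma$ and proved that the maximal current is at most $C\sigma^{1/4}$. The evidence that this order is attained as $\sigma\to0$ is formal and numerical [2, 6].

In the contact problem, the boundary holds the transition in place and the current is a free parameter. On the whole line, the current is an unknown. To our knowledge, existence of the free interface has not been proved for any value of $u$.

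**Interfaces and main results.** With $V=-u\mu$, steady states of (1.1) solve
$$
\psi''+(1-|\psi|^2+iV)\psi=0,\qquad V'=u\bigl(J-\operatorname{Im}(\bar\psi\psi')\bigr).
\tag{1.2}
$$

**Definition 1.1.** Let $0<J\le J_c$. A solution of (1.2) is *superconducting at $-\infty$* if
$$
V\to0,\qquad |\psi|^2\to1-k^2,\qquad \psi'/\psi\to ik\qquad (x\to-\infty).
$$
An *interface* is such a solution on $\mathbb R$ with $\psi,\psi'\to0$ as $x\to+\infty$. Its current is a *stall current*. A *contact solution* is a solution on $(-\infty,0]$ that is superconducting at $-\infty$ and satisfies $\psi(0)=0$.

**Theorem 1.** *For every $u\ge1$ there exists an interface. Along any interface, $\psi$ has no zeros, the supercurrent $\operatorname{Im}(\bar\psi\psi')$ is strictly decreasing, and*
$$
\tfrac17\,u^{-1/4}\le J\le\tfrac85\,u^{-1/4},
\tag{1.3}
$$
$$
u(1-k^2)>2(1-3k^2).
\tag{1.4}
$$
*If $u>3\sqrt2$, in particular if $u=5.79$ or $u=12$, every stall current satisfies $J<J_c$.*

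**Theorem 2.** *For all sufficiently large $u$ there is exactly one stall current $J_*(u)$, and exactly one interface up to translation and constant phase rotation. Moreover,*
$$
J_*(u)=\mathcal J\,u^{-1/4}+O(u^{-3/4}).
$$
*Here $\mathcal J$ is the only $J>0$ for which the problem*
$$
\begin{gathered}
\psi''+iV\psi=0,\qquad V'=J-\operatorname{Im}(\bar\psi\psi'),\\
(V,V',|\psi'|^2)\to(0,0,\tfrac12)\ \text{ at }-\infty,\qquad \psi,\psi'\to0\ \text{ at }+\infty
\end{gathered}
\tag{1.5}
$$
*has a solution.*

**Theorem 3.** *Let $u\ge2$, and let $J_-(u)$ be the infimum of the stall currents. There is a contact solution for every $0<J<J_-(u)$, in particular for every $0<J<\frac17\sigma^{1/4}$.*

**Relation to the predictions.** Problem (1.5) is the boundary layer problem derived formally in [4]. Inequality (1.4) says that, inside the superconductor, the electric field decays faster than the amplitude relaxes. This ordering was also argued formally in [4], and it is the step that lets us control the solution at $-\infty$. Theorem 3 and the upper bound of [2] show that the maximal contact current has exact order $\sigma^{1/4}$ as $\sigma\to0$.

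**The range $u<1$.** Our construction gives a solution for every $u>0$; see Proposition 3.7. For $u<1$ we do not exclude that its amplitude has infinitely many, increasingly sparse dips on the superconducting side. Existence in the sense of Definition 1.1 therefore remains open in that range.

**Method.** We remove the gauge symmetry by using $|\psi|^2$ and $z=\psi'/\psi$, as in [12]. Following Goh and Scheel [5], we regard $z$ as a point on the Riemann sphere and boundary conditions as targets on that sphere. We then use Ważewski's principle [13], with the real projective line as the exit set.

**Outline.** Section 2 explains the geometry informally, and Section 3 contains the proofs. Section 4 compares the results with published computations. Section 5 lists open questions.

## 2 Heuristics — counting and winding

Nothing in this section is used in the proofs.

**Counting.** Modulo phase rotations, (1.2) is a four-dimensional system. The superconducting state is an equilibrium with eigenvalues
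$$
\pm\sqrt{2(1-3k^2)}\quad\text{(amplitude)},\qquad \pm\sqrt{u(1-k^2)}\quad\text{(potential)}.
$$
Its unstable manifold contains a one-parameter family of orbits. On the normal side, $\psi$ approximately solves a complex Airy equation, and decay is one complex condition. We therefore expect interfaces at isolated currents.

**Winding.** The logarithmic derivative solves
$$
z'=-z^2-1+|\psi|^2-iV.
$$
For $V>0$, trajectories cross the circle $\mathbb{RP}^1=\mathbb R\cup\{\infty\}$ only from the upper to the lower hemisphere. Decaying solutions are those that never cross.

When $V=0$, the superconducting equilibrium has a homoclinic loop, the Langer–Ambegaokar solution [9]. At $J=0$ this loop is the kink $\tanh(x/\sqrt2)$, along which $z$ runs once around $\mathbb{RP}^1$. At $J=J_c$ the loop is a point. Now start on these loops with a small positive potential. If every solution crossed $\mathbb{RP}^1$, the crossing points would contract a noncontractible loop. Hence one solution decays.

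**Scaling.** Suppose that, for large $u$, supercurrent is converted into normal current in a layer of width $\ell$ at the foot of the kink. There $|\psi|\sim\ell$ and $|\psi'|\sim1$, so $J\sim\ell$. The equation $V''=u|\psi|^2V$ then requires $\ell^{-2}\sim u\ell^2$, which gives $J\sim u^{-1/4}$.

## 3 Shooting analysis

We define the exit map in Section 3.1. Sections 3.2 and 3.3 study solutions that satisfy a relaxed condition at $-\infty$ and show that they are interfaces when $u\ge1$. We construct them in Section 3.4 and treat large $u$ in Section 3.5.

### 3.1 The exit map

Set
$$
R=|\psi|^2,\qquad j=\operatorname{Im}(\bar\psi\psi'),\qquad n=J-j,\qquad E=|\psi'|^2+R-\tfrac12R^2 .
$$
Equation (1.2) gives
$$
\begin{gathered}
n'=-j'=RV,\qquad V'=un,\qquad E'=-2jV,\\
R''=2|\psi'|^2-2R+2R^2=2E-4R+3R^2,\qquad R|\psi'|^2=j^2+\tfrac14R'^2 .
\end{gathered}
\tag{3.1}
$$
In particular $V''=uRV$, and $R$ has no local maximum above $1$.

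Call initial data at $x_0$ *admissible* if $(\psi,\psi')\ne0$, $V>0$ and $0\le j\le J$. We count $J\ge0$ as part of the data.

**Lemma 3.1.** *For admissible data, exactly one of the following holds.*

(i) *The solution **exits**: there is a first $X\ge x_0$ with $j(X)=0$. The exiting data form a relatively open set, on which $z(X)\in\mathbb{RP}^1$ is continuous.*

(ii) *The solution **decays**: it exists on $[x_0,\infty)$ with $j>0$, and $\psi,\psi'$ tend to zero exponentially. If $V(x_1)\ge2$, then*
$$
R(x)\le\int_x^\infty(R+|\psi'|^2)\le (R+|\psi'|^2)(x_1)\,e^{-(x-x_1)}\qquad(x\ge x_1).
\tag{3.2}
$$

**Proof.** The functions $n$ and $V$ increase. They do so strictly, because the zeros of $\psi$ are isolated. While $j\ge0$, we have $V'\le uJ$ and $\int_{x_0}^xR\le J/V(x_0)$. Thus $\psi$ solves a linear equation whose coefficient is integrable on bounded intervals, and there is no blow-up while $j\ge0$.

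Since $j$ is strictly decreasing, a zero $X$ persists and depends continuously on the data. At $X$, the vector $(\psi,\psi')$ is a nonzero complex multiple of a real vector. This proves the assertions in (i).

If there is no zero, the solution is global, $R$ is integrable, and $V\to\infty$. Put $M=j-R'/2$. Where $V\ge2$,
$$
M'=-RV-|\psi'|^2+R-R^2\le-(R+|\psi'|^2)\le-|M| .
$$
If $M$ became negative, then $R'\ge-2M$ would stay above a positive constant, contradicting integrability. Hence $0\le M(x)\le M(x_1)e^{-(x-x_1)}$. Integrating the differential inequality and using $|R'|\le R+|\psi'|^2$ gives (3.2). By (1.2), $\psi''$ decays exponentially, and therefore so does $\psi'$. ∎

### 3.2 Weak interfaces and their currents

The superconducting state has
$$
R_*=1-k^2,\qquad E_*=\tfrac12(1-k^2)(1+3k^2)\in[\tfrac12,\tfrac23],\qquad \frac{dE_*}{dJ}=2k .
$$
On the invariant set $V=n=0$, $E=E_*$, the identities (3.1) give
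$$
R'^2=2(R_*-R)^2(R-2k^2).
\tag{3.3}
$$
The bounded orbits in this set are the equilibrium $R=R_*$ and, if $k<k_c$, one homoclinic orbit with minimum $2k^2$.

**Definition 3.2.** Let $0<J\le J_c$. A solution on an interval unbounded below is *weakly superconducting* if $V>0$, $n>0$ and $R\le1$ throughout, and $(V,n,E)\to(0,0,E_*)$ at $-\infty$. A *weak interface* is such a solution on $\mathbb R$ with $j>0$.

For a weakly superconducting solution, the $\alpha$-limit set of $(R,R',j,V,E)$ is a compact invariant subset of (3.3). It is therefore either the equilibrium or the whole homoclinic loop. A weak interface decays by Lemma 3.1, and it satisfies
$$
|\psi'|^2\le E\le\tfrac23,\qquad R\ge j^2 .
\tag{3.4}
$$

Every interface is a weak interface. Indeed, $(VV')'=V'^2+uRV^2$, and $VV'\to0$ at $-\infty$. If $VV'$ vanished somewhere, then $V$ would vanish identically, whereas $V'\to uJ$ at $+\infty$. Hence $V,V'>0$. It follows that $j$ decreases strictly to zero, and the maximum principle gives $R\le1$.

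For any decaying solution, integration of $E'$ and $(VR'-V'R)'$ yields
$$
E(x_0)=2\int_{x_0}^\infty jV,\qquad
\int_{x_0}^\infty V\Bigl(|\psi'|^2-R+\bigl(1-\tfrac u2\bigr)R^2\Bigr)=\tfrac12(V'R-VR')(x_0).
\tag{3.5}
$$
Along a weak interface, write $z=\kappa+iq$, so that $q=j/R>0$. Define the average
$$
\langle g\rangle=\frac1J\int_{\mathbb R}g\,RV\,dx=\frac1J\int_0^Jg\,dn .
$$
Letting $x_0\to-\infty$ in (3.5) gives
$$
\langle q\rangle=Q:=\frac{E_*}{2J}=\frac{1+3k^2}{4k},\qquad
\langle\kappa^2+q^2\rangle+\bigl(1-\tfrac u2\bigr)\langle R\rangle=1 .
\tag{3.6}
$$

**Proposition 3.3.** *For $u\ge1$, every weak interface satisfies (1.3).*

**Proof.** Convexity gives $V(x+t)\ge u\,n(x)\,t$ for $t\ge0$. By (3.4), $|\psi|$ has Lipschitz constant at most $\sqrt{2/3}$. Therefore
$$
j(x)=\int_x^\infty RV\ge u\,n(x)\int_0^\infty t\Bigl(|\psi(x)|-\sqrt{\tfrac23}\,t\Bigr)_+^2dt=\frac u8\,n(x)R(x)^2 .
\tag{3.7}
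$$
Since $\langle\sqrt{j/n}\rangle=\pi/2$ and $\langle\sqrt{jn}\rangle=\pi J/8$, we obtain
$$
\langle R\rangle\le\pi\sqrt{2/u},\qquad Q=\langle j/R\rangle\ge\frac{\pi J}{8}\sqrt{u/8}.
$$
As $Q\le1/(3J)$, the second inequality gives $J^2\sqrt u\le 8\sqrt8/(3\pi)<(8/5)^2$.

By (3.6), $Q^2\le1$ if $u\le2$, and $Q^2\le1+\pi\sqrt{u/2}$ if $u\ge2$. In both cases $Q^2\le3\sqrt u$. Since $Q\ge1/(4J)$ and $4\sqrt3<7$, the lower bound follows. ∎

**Proposition 3.4.** *For $u\ge1$, every weak interface satisfies (1.4).*

**Proof.** For $u\ge2$, (1.4) holds for every $k\in(0,k_c]$. Let $1\le u<2$ and put $\beta=1-u/2$. Integration by parts gives
$$
J\langle\kappa V\rangle=\tfrac12\int R'V^2=-u\int nn'=-\tfrac12uJ^2,\qquad
J\langle V^2\rangle=-\int V^2j'=2uJ\langle qn\rangle .
$$
The boundary terms vanish because $V\to0$ at $-\infty$ and $\psi,\psi'$ decay exponentially at $+\infty$.

For real $\alpha$, the inequality $(\kappa+\alpha V)^2\ge0$ now implies
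$$
\langle\kappa^2\rangle\ge\alpha uJ-2\alpha^2u\langle qn\rangle .
$$
Next, $R=j/q$, $1/q\ge2/Q-q/Q^2$ and $\langle j\rangle=J/2$. Hence
$$
\langle R\rangle\ge J/Q-\langle qj\rangle/Q^2 .
$$
Choose $\alpha>0$ with $2\alpha^2u=\beta/Q^2$. Since $\langle q(n+j)\rangle=JQ$, the two estimates combine to give
$$
\langle\kappa^2\rangle+\beta\langle R\rangle\ge\alpha uJ=\frac{J}{2Q}\sqrt{u(2-u)} .
$$

The $\alpha$-limit set contains the equilibrium, where $q=k<Q$. So $q$ is not constant, and $\langle q^2\rangle>Q^2$. With $m=k^{-2}-3\ge0$, (3.6) yields
$$
\sqrt{u(2-u)}<\frac{2Q(1-Q^2)}{J}=\frac{(9k^2-1)(1+3k^2)}{32k^4}=\frac{36-m^2}{32}.
\tag{3.8}
$$

Write $u=1+d$ with $0\le d<1$. If (1.4) fails, then $m\ge2u/(2-u)\ge2+4d$. The right side of (3.8) is then at most
$$
1-\tfrac12d-\tfrac12d^2\le1-d^2\le\sqrt{1-d^2}=\sqrt{u(2-u)},
$$
which is a contradiction. ∎

### 3.3 Convergence on the superconducting side

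**Lemma 3.5.** *If (1.4) holds, every weakly superconducting solution is superconducting at $-\infty$.*

**Proof.** We must exclude that $k<k_c$ and the $\alpha$-limit set is the whole loop. Suppose that this happens.

Near $-\infty$, $R$ is bounded below by a positive constant. Also $V'^2=2u\int_{-\infty}^xRVV'\le uV^2$ and $E'=-2jn'/R$. Hence $n$ and $E-E_*$ are $O(V)$.

For $R>2k^2$, put
$$
\phi(R)=(R_*-R)\sqrt{2(R-2k^2)},\qquad p=R'-\phi(R).
$$
By (3.1),
$$
R'^2=\phi(R)^2+O(V),\qquad p'=-\phi'(R)\,p+2(E-E_*).
\tag{3.9}
$$
We have $\phi'(R_*)^2=2(1-3k^2)<uR_*$. So we can choose $0<\eta<R_*-2k^2$ and $0<\lambda_1<\lambda_2$ such that
$$
|\phi'(R)|\le\lambda_1,\qquad uR\ge\lambda_2^2\qquad\text{whenever }|R-R_*|\le\eta .
$$

By our supposition, there are intervals $[x_1,x_2]$, arbitrarily far to the left, on which $|R-R_*|\le\eta$ and for which
$$
R(x_1)=R(x_2)=R_*-\eta,\qquad R'(x_1)\ge0\ge R'(x_2).
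$$
At the left end, (3.9) gives $|p(x_1)|\le CV(x_1)$. At the right end, $p(x_2)\le-\phi(R_*-\eta)$.

On such an interval, $V''\ge\lambda_2^2V$ and $V'>0$. Thus $V(s)\le2V(x_2)e^{-\lambda_2(x_2-s)}$. Variation of constants in (3.9) gives
$$
|p(x_2)|\le CV(x_1)e^{\lambda_1(x_2-x_1)}+C\int_{x_1}^{x_2}e^{\lambda_1(x_2-s)}V(s)\,ds\le C'V(x_2),
$$
with $C'$ independent of the interval. The right side tends to zero as $x_2\to-\infty$, while the left side is at least $\phi(R_*-\eta)>0$. This is a contradiction. ∎

By Proposition 3.4 and Lemma 3.5, weak interfaces and interfaces coincide when $u\ge1$.

### 3.4 Proof of Theorems 1 and 3

For $0\le k\le k_c$, $-1\le s\le1$ and $0<\delta\le1$, put $b=\sqrt{1-3k^2}$ and $J=k(1-k^2)$. Consider the initial data
$$
\psi(0)=\sqrt2\,k+ibs,\qquad \psi'(0)=ik\psi(0)+\frac{ib^2}{\sqrt2}(1-s^2),\qquad V(0)=\delta .
\tag{3.10}
$$
A direct calculation gives $j=J$, $E=E_*$ and $R=2k^2+b^2s^2\le1$ at $x=0$. In particular, these data are admissible. When the solution exits, we denote its exit point by $h_\delta(k,s)\in\mathbb{RP}^1$.

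Three properties follow from (3.10).

* The data at $s=\pm1$ differ by a phase rotation. Thus $h_\delta(k,\cdot)$ is a closed loop whenever it is defined for all $s$.
* At $k=0$ the exit is immediate, and $h_\delta(0,s)=(1-s^2)/(\sqrt2s)$. This loop has degree $\pm1$.
* At $k=k_c$ the data do not depend on $s$.

If a solution with data (3.10) decays, then $R\le1$ by the maximum principle. The Cauchy–Schwarz inequality and (3.5) give
$$
\tfrac14\le E_*^2\le4\int_0^\infty RV\int_0^\infty|\psi'|^2V\le4J\Bigl(\bigl(1+\tfrac u2\bigr)J+\delta\Bigr).
\tag{3.11}
$$
Its current is therefore bounded away from zero, uniformly in $\delta$.

**Lemma 3.6.** *Consider a sequence of solutions with data (3.10), where $\delta_i\to0$ and $J_i\to J>0$. Assume $R\le1$ up to the exit time, which is $\infty$ for decaying solutions. Translate each solution so that $n(0)=J_i/2$, and let $X_i$ be its new exit time.*

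*Along a subsequence, $X_i\to X\le\infty$, and the solutions converge locally uniformly to a weakly superconducting solution. If $X=\infty$, the limit is a weak interface. Otherwise the convergence holds up to $X$.*

**Proof.** Let $-L_i$ be the translated starting point. From $V''\le uV$ we get
$$
\tfrac12uJ_i=V'(0)\le\delta_i\sqrt u\,\sinh(\sqrt u\,L_i),
$$
so $L_i\to\infty$.

The bounds (3.4) hold until the exit time. In particular, $R\ge J_i^2/4$ on $[-L_i,0]$. Integrating $(V^2)'=2unn'/R$ and $E'=-2jn'/R$ there gives
$$
V^2\le\delta_i^2+Cn^2,\qquad 0\le E_*-E\le Cn .
\tag{3.12}
$$
Thus $\psi,\psi',V$ are locally uniformly bounded up to the exit times, and a subsequence converges to a solution.

In the limit, $V$ and $n$ are nonnegative and nondecreasing, with $n(0)=J/2$. Since $V'=un$ is integrable at $-\infty$, we have $n\to0$ there. Then (3.12) gives $V\to0$ and $E\to E_*$. The function $V$ is a nontrivial nonnegative solution of $V''=uRV$, so $V>0$ and $n>0$. If $X=\infty$, then $j$ is nonnegative and strictly decreasing on $\mathbb R$, hence positive. ∎

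**Proposition 3.7.** *A weak interface exists for every $u>0$.*

**Proof.** Fix $\delta$. If all the data (3.10) exited, then $h_\delta$ would be a homotopy from a loop of degree $\pm1$ to a constant loop. Hence at least one solution decays. Let $\delta\to0$ and apply (3.11) and Lemma 3.6. ∎

**Proof of Theorem 1.** Propositions 3.3, 3.4 and 3.7 and Lemma 3.5 give all assertions except the last.

Suppose that an interface has $J=J_c$, and put $f=|\psi|\in(0,1]$. We have $f^4(1-f^2)\le J_c^2$ and $f(1-f^2)\le J_c$. Therefore
$$
f''=\frac{j^2}{f^3}-f(1-f^2)\ge-f(1-f^2)\Bigl(1-\frac{j^2}{J_c^2}\Bigr)\ge-2n=-\frac{2V'}u .
$$
Integration from $-\infty$ gives $f'\ge-2V/u$, and hence $(f^3)'\ge-6n'/u$. Integrating over $\mathbb R$, we find $(2/3)^{3/2}\le6J_c/u$. This is the inequality $u\le3\sqrt2$. ∎

**Proof of Theorem 3.** Fix $0<J<J_-(u)$, with wavenumber $k_0$. For small $\delta$, all data (3.10) with $k\le k_0$ exit. Otherwise (3.11) and Lemma 3.6 would give a weak interface, hence an interface, with current in $(0,J]$.

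The loop $h_\delta(k_0,\cdot)$ therefore has degree $\pm1$ and passes through $\infty$. For the corresponding solution, $\psi$ vanishes at the exit time, and $R\le1$ by the maximum principle.

Apply Lemma 3.6 as $\delta\to0$. The case $X=\infty$ is excluded because $J<J_-(u)$. Thus the limit satisfies $\psi(X)=0$. Since $u\ge2$, inequality (1.4) holds, and Lemma 3.5 shows that a translate of the limit is a contact solution. ∎

### 3.5 Proof of Theorem 2

Put $\varepsilon=u^{-1/2}$ and rescale
$$
x=u^{-1/4}\hat x,\qquad \psi=u^{-1/4}\hat\psi,\qquad V=u^{1/2}\hat V,\qquad J=u^{-1/4}\hat J .
$$
We drop the hats in this subsection. The equations become
$$
\psi''+(\varepsilon-\varepsilon^2R+iV)\psi=0,\qquad V'=n=J-j .
\tag{3.13}
$$
Now $E=|\psi'|^2+\varepsilon R-\varepsilon^2R^2/2$, and
$$
j'=-RV,\qquad E'=-2jV,\qquad R''=2E-4\varepsilon R+3\varepsilon^2R^2 .
\tag{3.14}
$$
Interfaces satisfy $\varepsilon R\le1$, $|\psi'|\le1$ and $1/7\le J\le8/5$.

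Lemma 3.1 holds for (3.13) with $0\le\varepsilon\le1$, by the same proof, because $\varepsilon-\varepsilon^2R\le1$. The argument after Definition 3.2 shows that solutions of (1.5) have $V,n,j>0$.

**The normal tail.** The function
$$
A(x)=\operatorname{Ai}\bigl(e^{-i\pi/6}J^{1/3}(x-i\varepsilon/J)\bigr)
$$
solves $A''+(\varepsilon+iJx)A=0$. The classical asymptotics of the Airy function give
$$
A'/A=-e^{-i\pi/4}\sqrt{Jx}\,(1+o(1))\qquad(x\to+\infty),
\tag{3.15}
$$
locally uniformly in the parameters.

**Lemma 3.8.** *For $a,J>0$ and $0\le\varepsilon\le1$, system (3.13) has a solution near $+\infty$ with $\psi=Aw$ and*
$$
V-Jx\to0,\qquad (w,w')\to(a,0),\qquad \partial_a(w,w')\to(1,0).
$$
*It is $C^1$ in $(a,J,\varepsilon)$. After a translation and a phase rotation, every decaying solution equals exactly one member of this family.*

**Proof.** Write $V=Jx+v$, $R=|Aw|^2$ and $g=\varepsilon^2R-iv$. We solve
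$$
w(x)=a+\int_x^\infty G(x,s)\,g(s)w(s)\,ds,\qquad
v(x)=\int_x^\infty(s-x)R(s)\bigl(Js+v(s)\bigr)ds,
\tag{3.16}
$$
where $G(x,s)=\int_x^sA(s)^2A(t)^{-2}dt$.

By (3.15), $|G(x,s)|\le s-x$ for large $x$, and $A$ decays faster than any exponential. Equip the set $\{|w-a|\le1,\ |v|\le e^{-x}\}$ of continuous functions on $[x_0,\infty)$ with the norm $\sup|w|+\sup e^x|v|$. For large $x_0$, the right side of (3.16) is a contraction of this set, locally uniformly in the parameters. Parameter derivatives of $A$ and $G$ introduce only polynomial factors, so the fixed point is $C^1$ in the parameters. Differentiating (3.16) gives (3.13) and the stated limits.

Conversely, for a decaying solution $V-Jx$ converges exponentially, and a unique translation makes its limit zero. Then $g$ decays exponentially. With this $g$ and with $a=1$, the first equation of (3.16) is linear and has a bounded solution $w_1\to1$. The Wronskian of $\psi$ and $Aw_1$ is constant and tends to zero. Hence $\psi=aAw_1$, with $a>0$ after a rotation. The resulting pair $(w,v)$ solves (3.16) and lies in the contraction set once $x_0$ is large. ∎

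We normalize decaying solutions in this way and label them by $(a,J)$.

**The limit problem.** At $\varepsilon=0$ the system is cooperative in backward time, which gives uniqueness.

**Lemma 3.9.** *Problem (1.5) has exactly one normalized solution, with parameters $(a_0,\mathcal J)$. Along it, $\partial_aV$ is positive and decreasing on $\mathbb R$.*

*The parameters of any sequence of interfaces with $\varepsilon\to0$ converge to $(a_0,\mathcal J)$. With $\gamma=1/14$ and constants $C,L_0$ independent of the index, these interfaces and their limit satisfy*
$$
\gamma^2\le R\le C(1+x^2),\qquad 0<V\le Ce^{\gamma x}\qquad(x\le-L_0).
\tag{3.17}
$$

**Proof.** *Uniqueness.* Fix $J$ and set $\varepsilon=0$. The vector $Y=(R,-R',E,j,V)$ satisfies
$$
-Y'=(-R',\ 2E,\ 2jV,\ RV,\ j-J).
\tag{3.18}
$$
By Lemma 3.8, its first four components are asymptotic at $+\infty$ to
$$
a^2|A|^2\bigl(1,\ \sqrt{2Jx},\ Jx,\ \sqrt{Jx/2}\bigr).
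$$
These asymptotics may be differentiated in $a$. Also $V=Jx+\int_x^\infty j$.

Suppose that two solutions of (1.5) have the same $J$ and amplitudes $a_2>a_1$. All components of $Y_2-Y_1$ are positive near $+\infty$. By (3.18) and $R,j,V>0$, they increase as $x$ decreases. Hence $V_2-V_1$ cannot tend to zero at $-\infty$, a contradiction. The same argument for the variational equation proves the claim about $\partial_aV$.

This comparison does not use the value of $E(-\infty)$. The scaling
$$
(\psi,V)\mapsto\bigl(\ell\psi(\ell x),\ \ell^2V(\ell x)\bigr)
\tag{3.19}
$$
maps $(a,J,E(-\infty))$ to $(\ell a,\ell^3J,\ell^4E(-\infty))$. Any two solutions of (1.5) are therefore related by (3.19), and $E(-\infty)=1/2$ forces $\ell=1$.

*Existence and convergence.* Take interfaces with $\varepsilon\to0$, which exist by Theorem 1. Translate them temporarily so that $n(0)=J/2$. Then (3.7) gives $R(0)^2\le8$, and $|\psi'|\le1$ gives $R\le C(1+x^2)$.

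On $x\le0$ we have $R\ge j^2\ge\gamma^2$. Thus $V'^2=2\int_{-\infty}^xRVV'\ge\gamma^2V^2$, which implies $V\le Ce^{\gamma x}$. On $x\ge0$ we have $V\ge\gamma x$, so (3.2) gives uniform exponential decay. Finally,
$$
E(x)=E_*-2\int_{-\infty}^xjV,\qquad E_*\to\tfrac12 .
$$
Hence a subsequence converges to a solution of (1.5).

By dominated convergence, $\lim_{x\to\infty}(V-Jx)=V(0)-\int_0^\infty j$ converges. So do the functions $w_1$ in the proof of Lemma 3.8. Thus the normalizing translations and the amplitudes $a$ converge. Uniqueness of the limit gives convergence of the whole sequence, and (3.17) follows. ∎

**Uniqueness for large $u$ and the error term.** Take a sequence of interfaces with parameters $(a_i,J_i,\varepsilon_i)$, where $\varepsilon_i\to0$. We compare it with a second sequence of solutions, marked by tildes, and put $d_i=|a_i-\tilde a_i|+|J_i-\tilde J_i|$. If Theorem 2 fails, we can arrange one of two cases.

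* (A) The second sequence consists of interfaces with the same $\varepsilon_i$, and $d_i>0$.
* (B) The second solution is always that of (1.5), and $\varepsilon_i/d_i\to0$.

In both cases $d_i\to0$. Write $\Delta F=(F-\tilde F)/d_i$. The vectors $(1,0)$ and $(a_0,3\mathcal J)$ span the parameter plane. By Lemma 3.8 and (3.19), a subsequence satisfies
$$
(\Delta V,\Delta E)\to c_1\,\partial_a(V,E)+c_2\,(2V+xV',\ 4E+xE'),\qquad(c_1,c_2)\ne0 .
\tag{3.20}
$$
The right side is evaluated on the solution of (1.5). The convergence is locally uniform, and $\Delta R$ and $\Delta R'$ are locally bounded.

We need to control these differences at $-\infty$. From (3.13), (3.14) and (3.17), for $x\le-L_0$,
$$
\begin{gathered}
(\Delta V)''-R\,\Delta V=\tilde V\Delta R,\qquad \bigl(\Delta(E-V^2)\bigr)'=-2\Delta(JV),\\
|(\Delta R)''-2\Delta E|\le4\varepsilon_i|\Delta R|+o(1)(1+x^2).
\end{gathered}
\tag{3.21}
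$$
The last inequality uses $\varepsilon_iR\le1$ for interfaces. Its final term is needed only in case (B). We also have $\Delta V(-\infty)=0$. In the rescaled variables, $E_*-\frac12$ and $dE_*/dJ$ are $O(\varepsilon)$, so $\Delta E(-\infty)\to0$ in both cases.

Let $L\ge L_0$, and define
$$
\omega(x)=e^{\gamma(x+L)/2},\qquad \rho_i=\sup_{x\le-L}\omega|\Delta R| .
$$
Each $\rho_i$ is finite by (3.17). Below, $C$ is independent of $L$ and $i$, and $C_L$ is independent of $i$.

On $x\le-L$ we have $|\tilde V\Delta R|\le Ce^{-\gamma L}\rho_i\,\omega$ and $-\omega''+R\omega\ge\frac34\gamma^2\omega$. The maximum principle for the first equation of (3.21), followed by integration of the second, gives
$$
|\Delta V|\le(C_L+Ce^{-\gamma L}\rho_i)\,\omega,\qquad |\Delta E|\le C_L+Ce^{-\gamma L}\rho_i .
$$
Integrating the inequality in (3.21) twice from $-L$ now yields
$$
\rho_i\le C_L+C(e^{-\gamma L}+\varepsilon_i)\rho_i .
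$$
Fix $L$ large. Then $\rho_i$ is bounded for large $i$. Consequently, uniformly in $i$,
$$
|\Delta V(x)|+|\Delta E(x)-\Delta E(-\infty)|\le C_Le^{\gamma x/2}\qquad(x\le-L).
$$

Both components of the limit in (3.20) therefore vanish at $-\infty$. There, $2V+xV'\to0$ and $4E+xE'\to2$, while $\partial_aV$ stays bounded away from zero by Lemma 3.9. The first component gives $c_1=0$, and the second then gives $c_2=0$. This contradiction excludes (A) and (B).

Thus the interface is unique for small $\varepsilon$, and its rescaled current is $\mathcal J+O(\varepsilon)$. Undoing the scaling proves Theorem 2. ∎

## 4 Comparison with published computations

Dolgert et al. [4] computed $\mathcal J\approx0.584491$. The first two rows below are taken from their Table II, and the third is calculated from them. Theorem 2 asserts that the third row stays bounded as $u\to\infty$.

| $u$ | $1$ | $10$ | $10^2$ | $10^3$ | $10^4$ |
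|---|---|---|---|---|---|
| $J_*$ | 0.3838 | 0.3013 | 0.1807 | 0.1033 | 0.0583 |
| $u^{1/4}J_*$ | 0.3838 | 0.5359 | 0.5715 | 0.5807 | 0.5833 |
| $u^{1/2}(\mathcal J-u^{1/4}J_*)$ | 0.20 | 0.15 | 0.13 | 0.12 | 0.12 |

For $u$ near $1$, inequality (1.4) is much stronger than the lower bound in (1.3). At $u=1$ it gives $k^2>1/5$, so every stall current lies between $0.357$ and $0.385$.

Theorems 2 and 3 also imply that the maximal contact current $J^{\max}(\sigma)$ satisfies
$$
\liminf_{\sigma\to0}\sigma^{-1/4}J^{\max}(\sigma)\ge\mathcal J .
$$
The formal calculation in [2, 6], which replaces $|\psi|$ by a linear function in the layer, gives the coefficient $0.5602$. If the numerical value of $\mathcal J$ is correct, that approximation has the right exponent but underestimates the coefficient.

## 5 Discussion and open problems

We have shown that the stationary interface exists for all $u\ge1$, and that for large $u$ it is unique and obeys the $u^{-1/4}$ law. The same winding number produces contact solutions at every current below the smallest stall current when $u\ge2$.

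Three questions about steady states remain. For $u<1$, Lemma 3.5 reduces existence to proving (1.4) for one of the weak interfaces of Proposition 3.7. For $u\le3\sqrt2$, we have not excluded the endpoint $J=J_c$. Uniqueness at moderate $u$ is also open, because the term $-4R$ in (3.1) destroys the comparison principle used in Lemma 3.9.

We have not studied stability under (1.1), or the moving interfaces seen at other currents. The explicit description of the limit problem in Section 3.5 may help with both questions when $u$ is large.
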